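\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{Exact and approximate matching of $N$-$\delta$ potentials\\
in 1D Quantum Scattering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the transmission probability of a finite array of $\delta$ potentials, known on any energy interval, determines the number of scatterers, their unordered spacings and the unordered moduli of their strengths. This settles a conjecture of Naw Sai with no genericity assumption. For two or more scatterers, the array itself is determined up to translation and reflection if its strengths are distinct. If its spacings are distinct, there is just one exceptional family. We list all isospectral pairs with at most five scatterers, and show that uniqueness among positive arrays holds for $N\le4$ and fails for every $N\ge5$. Approximate matching has no such restrictions. On any half-line $k\ge k_0>0$, every continuous transmission profile tending to $1$ is a uniform limit of spectra of arrays of identical positive barriers.
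\end{abstract}

\section{Introduction}

How much of a potential can be read from its transmission probability? Inverse scattering theory normally requires the phase of the reflection amplitude as well \cite{CS}. Without it uniqueness fails in general \cite{AS}, even for compactly supported potentials \cite{Zworski,Korotyaev}, and supersymmetry produces further potentials with equal transmission \cite{CKS}.

Finite arrays of $\delta$ potentials are a standard solvable model of resonant tunneling \cite{CCG,Mostafazadeh}. Naw Sai \cite{Sai} compared 2-$\delta$ with 3-$\delta$ arrays and showed, from the term of order $k^{-2}$ at high energy, that their spectra cannot coincide for generic spacings. That paper conjectures the same for any two different numbers of scatterers. It also fits the resonances of an opposite-sign pair numerically by three positive barriers, one window at a time, and leaves open the approximation of the whole spectrum by a single potential. We know of no later progress on either question.

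The term of order $k^{-2}$ records only the autocorrelation of the potential. Recovering a configuration from its autocorrelation is the classical problem of homometric sets \cite{RS,SSL}; see \cite{XX} for recent work on unions of intervals. This information cannot settle the conjecture. For example, strengths $(1,-4)$ at $0,2$ and strengths $(2,-3,-2)$ at $0,1,2$ have the same autocorrelation.

We use all orders of multiple scattering, treating $1/k$ and the phases $e^{2ikx}$ as independent variables. This proves the conjecture and gives many more invariants (Theorem~\ref{thm:inv}). It also lets us compare arrays of equal size, for which we obtain explicit uniqueness criteria for all $N$ (Theorem~\ref{thm:uniq}) and a complete classification for $N\le5$ (Theorem~\ref{thm:five}). These proofs work inward from both ends of the array, as in the backtracking method of \cite{SSL}. Finally, we show that one positive array can match any target to any accuracy on $k\ge k_0$ (Theorem~\ref{thm:approx}). Filter design by inverse scattering is known \cite{BM}; our addition is the restriction to identical repulsive scatterers.

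\section{Theory}

\subsection{Schr\"odinger Equation and Delta Potentials}

In units $\hbar=2m=1$ we study
\[
-\psi''+V\psi=k^2\psi,\qquad V=\sum_{j=1}^N\alpha_j\delta(x-x_j),\qquad x_1<\dots<x_N,
\]
with $N\ge1$ and real \emph{nonzero} strengths $\alpha_j$. The \emph{gaps} are $d_j=x_{j+1}-x_j$, and $L=\sum d_j$. We identify translates and write $V=(\alpha_1,\dots,\alpha_N\mid d_1,\dots,d_{N-1})$. The mirror image of $V$ is $V^R$. An array is \emph{positive} if all $\alpha_j>0$, and \emph{alternating} if $\alpha_{j+1}=-\alpha_j$ for all $j<N$.

A \emph{list} is an unordered collection with multiplicities, and $+$ denotes the union of lists. A strength or gap is \emph{simple} if it occurs once in its list. Two arrays $V,V'$ are \emph{isospectral} if their transmission probabilities agree on a set of $k$ with an accumulation point in $(0,\infty)$. Primed quantities refer to $V'$.

\subsection{Transfer Matrix}

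Put $u=1/(2ik)$ and $z^h=e^{2ikh}$. Write $\psi=A+B$ and $d\psi/dx=ik(A-B)$. Up to the factor $e^{-ikL}$, the vector $(A,B)^T$ is carried from the right of the array to its left by
\begin{equation}\label{eq:M}
\begin{gathered}
M=U(u\alpha_1)Z(d_1)U(u\alpha_2)\cdots Z(d_{N-1})U(u\alpha_N),\\
U(t)=\begin{pmatrix}1-t&-t\\ t&1+t\end{pmatrix},\qquad
Z(d)=\begin{pmatrix}1&0\\0&z^d\end{pmatrix}.
\end{gathered}
\end{equation}
(The matrices of \cite{Sai} contain $\alpha/k$ in place of $\alpha/2k$, which only rescales the strengths.) With $a=M_{11}$, the transmission probability and the two reflection amplitudes are
\[
T=|a|^{-2},\qquad r_L=M_{21}/a,\qquad r_R=-M_{12}/a .
\]

Let $*$ be the substitution $u\mapsto-u$, $z^h\mapsto z^{-h}$, which is complex conjugation for real $k$. Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. Checking each factor gives $M^*=z^{-L}\sigma_1M\sigma_1$ and $\det M=z^L$, so
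\begin{equation}\label{eq:product}
M_{22}=z^La^*,\qquad a^2r_Lr_R=z^L(1-aa^*).
\end{equation}
The matrix of $V^R$ is $\sigma_3M^T\sigma_3$. Thus reflection preserves $a$ and exchanges $r_L$ with $r_R$.

The left reflection amplitude $r_j$ of the scatterers $j,\dots,N$ satisfies
\begin{equation}\label{eq:rec}
r_N=\rho(\alpha_N),\qquad r_j=\Phi_{\alpha_j}(z^{d_j}r_{j+1}),\qquad r_1=r_L,
\end{equation}
where
\[
\Phi_\alpha(w)=\frac{u\alpha+(1+u\alpha)w}{1-u\alpha-u\alpha w},\qquad
\rho(\alpha)=\Phi_\alpha(0)=\frac{u\alpha}{1-u\alpha}.
\]

\subsection{Necessary Conditions for Exact Isospectrality}

\begin{theorem}[Spectral invariants]\label{thm:inv}
Let $V,V'$ be isospectral. Then $N=N'$, the lists of gaps agree, and the lists of moduli $|\alpha_j|$ agree. Moreover, exactly one of the following holds.
\begin{enumerate}
\item The pair is \emph{regular}: $a'=a$, the lists of signed strengths agree, and $\{\alpha_1',\alpha_N'\}=\{\alpha_1,\alpha_N\}$.
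\item The pair is \emph{exceptional}: for some $c\ne0$,
\[
\alpha_1=\alpha_N=c,\qquad \alpha_1'=\alpha_N'=-c,\qquad (1-uc)a'=(1+uc)a .
\]
In this case $\sum\alpha_j=c$, and if $N\ge2$ then $-c$ is a strength of $V$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:inv} contains the proof.

\begin{corollary}[The conjecture of \cite{Sai}]
Arrays with different numbers of nonzero strengths never have the same transmission probability on an interval.
\end{corollary}

\begin{remark}
Only nonzero strengths can be counted, since inserting a zero strength changes nothing. The conjecture and Proposition~2.1 of \cite{Sai} have to be read with this convention.
\end{remark}

\subsection{Sufficient Conditions for Uniqueness}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $V,V'$ be isospectral and $N\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha_1$ or $\alpha_N$ is simple, then $V'\in\{V,V^R\}$.
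\item If $d_1$ or $d_{N-1}$ is simple and no two strengths of $V$ sum to zero, then $V'\in\{V,V^R\}$.
\item If the gaps of $V$ are pairwise distinct, then either $V'\in\{V,V^R\}$, or $V$ is alternating and $V'\in\{-V,-V^R\}$.
\end{enumerate}
\end{theorem}

The proof occupies Appendices~\ref{app:strength} and~\ref{app:gap}. Nothing is assumed about $V'$, and rational relations among the gaps are allowed. In particular, a positive array is determined up to reflection as soon as one of $\alpha_1,\alpha_N,d_1,d_{N-1}$ is simple.

\section{Construction of Isospectral Arrays}

\subsection{Alternating Signs}

The exception in Theorem~\ref{thm:uniq}(c) does occur. Define
\[
\mu(s)=\frac{\rho(-s)}{\rho(s)}=\frac{us-1}{us+1}.
\]
Direct substitution gives
\begin{equation}\label{eq:darboux}
\mu(s)\,\Phi_s(w)=\Phi_{-s}\bigl(\mu(-s)\,w\bigr).
\end{equation}
For an alternating array, \eqref{eq:rec} and \eqref{eq:darboux} yield $r_j(-V)=\mu(\alpha_j)r_j(V)$ by downward induction on $j$. Since $|\mu|=1$ for real $k$ and $T=1-|r_L|^2$, the arrays $V$ and $-V$ are isospectral for any gaps. This is the known supersymmetric mechanism \cite{CKS,GLR,MMM}, with a superpotential taking the two values $\pm\alpha_1/2$.

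\subsection{Repeated Blocks}

For an array $W$ and $g_1,\dots,g_n\ge0$, let $W[g_1,\dots,g_n]$ consist of $n+1$ copies of $W$ separated by these gaps. At a zero gap the touching strengths add, in agreement with $U(t)U(t')=U(t+t')$. The next statement is a multiple-scattering version of the convolution construction of homometric sets \cite{RS}. It is closely related to the reversal identity for traces in $SL_2$; see \cite{Horowitz} for such trace identities.

\begin{proposition}\label{prop:block}
If $W,W'$ is a regular isospectral pair, then $W[g_1,\dots,g_n]$ is isospectral to both $W'[g_1,\dots,g_n]$ and $W[g_n,\dots,g_1]$.
\end{proposition}

\begin{proof}
By \eqref{eq:product}, the matrices of $W$ and $W'$ have the same diagonal and the same determinant. Their off-diagonal entries vanish only for isolated $k$. For all other $k$ they are therefore conjugate by a diagonal matrix. This matrix commutes with every $Z(g_i)$, so the two composite arrays have the same $a$. For the second claim take $W'=W^R$ and reflect the composite array.
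\end{proof}

With $W=(\alpha,\beta\mid d)$, the arrays $W[0,g]$ and $W[g,0]$ form the isospectral pair
\begin{equation}\label{eq:five}
(\alpha,\ \alpha+\beta,\ \beta,\ \alpha,\ \beta\mid d,d,g,d),\qquad
(\alpha,\ \beta,\ \alpha,\ \alpha+\beta,\ \beta\mid d,g,d,d).
\end{equation}

\section{Results and Analysis}

\subsection{Arrays with at Most Five Scatterers}

\begin{theorem}[Classification]\label{thm:five}
Let $V$ have at most five scatterers. Then $V'$ is isospectral to $V$ if and only if one of the following holds:
\begin{enumerate}
\item $V'\in\{V,V^R\}$;
\item $V$ is alternating and $V'\in\{-V,-V^R\}$;
\item up to reflecting either array and exchanging the two, the pair is \eqref{eq:five}, with $d,g>0$ and $\alpha\beta(\alpha^2-\beta^2)\ne0$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:five} for the proof.

\begin{corollary}[Sharp threshold]
Isospectral positive arrays with $N\le4$ are equal up to reflection. This fails for every $N\ge5$. For $N=2\cdot3^n$ there are $2^{n+1}$ distinct positive arrays with a common spectrum.
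\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:five}. For the second, take $N-2$ copies of $W=(1,2\mid1)$ and compare $W[0,\dots,0,1]$ with $W[1,0,\dots,0]$. Both begin with strength $1$ and end with strength $2$, but their second strengths differ. For the third, start from $\{W,W^R\}$ and replace each member $X$ by $X[1,2]$ and $X[2,1]$, $n$ times in succession. Proposition~\ref{prop:block} applies at each stage because positive pairs are regular.
\end{proof}

\subsection{Approximation by a Single Positive Array}

\begin{theorem}[Universal approximation]\label{thm:approx}
Let $k_0,\eta>0$, and let $\tau:[k_0,\infty)\to[0,1]$ be continuous with $\tau(k)\to1$ as $k\to\infty$. There is $m>0$ such that, for every sufficiently large $N$, some array $V$ of $N$ barriers, each of strength $m/N$, satisfies
\[
\sup_{k\ge k_0}|T_V(k)-\tau(k)|<\eta .
\]
\end{theorem}

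In particular, take $k_0=0.01$ and let $\tau$ be the spectrum of the opposite-sign pair studied in \cite{Sai}. One positive array then matches all the resonances at once, under any prescribed positive upper bound on the strengths. The sign constraint does remain visible if the error is weighted by the energy, and its cost can be computed exactly.

\begin{proposition}[Optimal high-energy error]\label{prop:tail}
Let $V_0=(\alpha,-\alpha\mid d)$. Every positive array $V$, of any size, satisfies
\[
\limsup_{k\to\infty}k^2\,|T_V(k)-T_{V_0}(k)|\ge\frac{\alpha^2}{2}.
\]
A single barrier of strength $\sqrt2\,|\alpha|$ attains equality.
\end{proposition}

Both statements are proved in Appendix~\ref{app:approx}.

\section{Discussion and Limitations}

Theorem~\ref{thm:uniq} confines any ambiguity beyond reflection and alternating signs to arrays that have repeated end strengths and a repeated gap. For $N\ge6$ we have not classified the ambiguities within that set. We do not know whether the mechanisms of Section~3 account for all of them.

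Theorems~\ref{thm:inv} and~\ref{thm:approx} together show that $N$ is determined by the spectrum but does not depend continuously on it in the uniform norm on $[k_0,\infty)$. Reconstruction from noisy data therefore needs prior bounds on the array.

Theorem~\ref{thm:approx} gives no explicit bound on $N$ in terms of $\eta$. Its barriers are weak and closely spaced, so they do not obey the lower bounds on strengths and gaps imposed in the numerical work of \cite{Sai}. The best accuracy under those bounds remains open.

\section{Conclusions}

The transmission spectrum of a $\delta$ array fixes its size, its list of gaps and the moduli of its strengths. Under explicit non-repetition conditions it fixes the whole array up to reflection. Positive arrays first become ambiguous at five scatterers, where \eqref{eq:five} is the only ambiguity. When the number of barriers is free, positivity places no restriction on uniform approximation away from zero energy.

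\appendix
\section{Proofs}

We work with formal finite sums $\sum_hp_h(u)z^h$, where $h\in\mathbb R$ and $p_h\in\mathbb R[u]$, and with their quotients. A quotient has an expansion in increasing powers of $z$ with coefficients rational in $u$. We use two elementary facts.

\begin{enumerate}[label=(F\arabic*)]
\item If such a sum vanishes on a set of $k$ with an accumulation point in $(0,\infty)$, then every $p_h$ is zero. Indeed, it vanishes for all $k>0$ by analyticity, and the functions $k^ne^{2ikh}$ are linearly independent.
\item The product $\prod_{g\in G}(1-z^g)$ determines the finite list $G$ of positive numbers. Its lowest nonconstant term gives the least element and its multiplicity; divide and repeat.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:inv}}\label{app:inv}

By (F1), $aa^*=a'a'^*$ formally. Both $a$ and $a'$ equal $1$ at $u=0$ and contain only nonnegative powers of $z$. Hence $f=\log a'-\log a$ is a formal power series in $u$ whose coefficients contain only nonnegative powers of $z$. The coefficients of $f^*$ contain only nonpositive powers, and $f+f^*=0$. So $f$ does not depend on $z$, and
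\[
a'=\chi(u)\,a,\qquad \chi(0)=1,\qquad\chi(u)\chi(-u)=1 .
\]
By \eqref{eq:M}, the $z^0$ term of $a$ is $\prod(1-u\alpha_j)$. Therefore
\begin{equation}\label{eq:chi}
\chi=\frac{\prod(1-u\alpha_j')}{\prod(1-u\alpha_j)},\qquad
\prod(1-u^2\alpha_j^2)=\prod(1-u^2\alpha_j'^2).
\end{equation}
This gives $N=N'$ and the equality of the lists of moduli.

Since $U(t)=I+t\,(-1,1)^T(1,1)$, the highest term of $a$ in $u$ is
\[
(-u)^N\prod\alpha_j\prod(1-z^{d_j}).
\]
Comparing highest terms in $a'=\chi a$ gives $\prod(1-z^{d_j})=\prod(1-z^{d_j'})$. By (F2) the lists of gaps agree, so $L=L'$.

Now \eqref{eq:product} gives $\chi^2r_L'r_R'=r_Lr_R$. Its $z^0$ term is $\chi^2\rho(\alpha_1')\rho(\alpha_N')=\rho(\alpha_1)\rho(\alpha_N)$. Consequently
\begin{gather}
\frac{r_L'r_R'}{\rho(\alpha_1')\rho(\alpha_N')}=\frac{r_Lr_R}{\rho(\alpha_1)\rho(\alpha_N)},\label{eq:rr}\\
\alpha_1'\alpha_N'=\alpha_1\alpha_N,\qquad
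\chi^2=\frac{(1-u\alpha_1')(1-u\alpha_N')}{(1-u\alpha_1)(1-u\alpha_N)}.\label{eq:ends}
\end{gather}
If $\chi=1$, then \eqref{eq:chi} and \eqref{eq:ends} show that the pair is regular.

Otherwise \eqref{eq:ends} forces $\chi$ to have degree one. Thus $\chi=(1+uc)/(1-uc)$ with $c\ne0$, and $\alpha_1=\alpha_N=c$, $\alpha'_1=\alpha'_N=-c$. The identity $(1-uc)a'=(1+uc)a$ shows that $a$ vanishes identically at $u=1/c$. Setting every $z^h=1$ turns $a$ into $1-u\sum\alpha_j$, so $\sum\alpha_j=c$. Finally, \eqref{eq:chi} gives $\{\alpha_j'\}+\{c\}=\{\alpha_j\}+\{-c\}$. For $N\ge2$ the left side contains $-c$ at least twice, so $-c$ is a strength of $V$. \qed

\subsection{Proof of Theorem~\ref{thm:uniq}(a)}\label{app:strength}

Consider a regular pair $V\ne V'$ with $\alpha_1=\alpha_1'=\alpha$ and $\alpha_N=\alpha_N'=\beta$. Place both arrays on $[0,L]$, and let $y>0$ be the least distance from an end at which they differ. They have the same list of strengths, so they cannot differ at the midpoint alone. Hence $y<L/2$.

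Let $p,p'$ be their strengths at $y$, and $q,q'$ their strengths at $L-y$, with value $0$ where there is no scatterer. Let $\mathcal P$, $\mathcal M$, $\mathcal Q$ be the lists of strengths in $[0,y)$, $[y,L-y]$, $(L-y,L]$. Each of these lists is the same for both arrays.

\begin{lemma}\label{lem:branch}
We have $p\ne p'$, $q\ne q'$ and
\begin{equation}\label{eq:lin}
\beta(p-p')=\alpha(q'-q).
\end{equation}
After deleting zeros,
\begin{equation}\label{eq:list}
\{\alpha,q,q'\}+2\mathcal Q=\{\beta,p,p'\}+2\mathcal P .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\prod_{s\in\mathcal P}(1-us)$ and $Q=\prod_{s\in\mathcal Q}(1-us)$. From \eqref{eq:rec} and
\[
\Phi_s(w)-\Phi_s(w')=\frac{w-w'}{(1-us-usw)(1-us-usw')}
\]
we get $r_L-r_L'=z^yP^{-2}(\rho(p)-\rho(p'))$ plus higher powers of $z$. The same holds at the right end with $Q,q,q'$. By \eqref{eq:rr}, $r_Lr_R=r_L'r_R'$, and the coefficient of $z^y$ gives
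\[
\rho(\beta)P^{-2}\bigl(\rho(p)-\rho(p')\bigr)+\rho(\alpha)Q^{-2}\bigl(\rho(q)-\rho(q')\bigr)=0 .
\]
Clearing denominators,
\[
\beta(p-p')(1-u\alpha)(1-uq)(1-uq')Q^2=\alpha(q'-q)(1-u\beta)(1-up)(1-up')P^2 .
\]
Both sides are nonzero by the choice of $y$. Compare their values at $u=0$ and their roots.
\end{proof}

To prove (a), we may reflect $V$ so that $\alpha_1$ is simple. Then $\alpha_1\ne\alpha_N$, so the pair is regular. Reflect $V'$ if needed so that the end strengths agree, and suppose $V\ne V'$. Since $\alpha\in\mathcal P$, it occurs at least twice on the right of \eqref{eq:list}. Hence it belongs to $\{q,q'\}+\mathcal Q$, and so to $\mathcal M+\mathcal Q$. This contradicts simplicity. \qed

\subsection{Proof of Theorem~\ref{thm:uniq}(b) and (c)}\label{app:gap}

\textbf{Expansion at $u=\infty$.} We use formal power series in $v=1/(2u)$. Set
\[
C(d)=\frac{1+z^d}{1-z^d}=1+2z^d+2z^{2d}+\cdots,\qquad D(d)=\frac{4z^d}{(1-z^d)^2}.
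\]
By \eqref{eq:rec}, $r_j=-1+O(v)$, so $\ell_j=\frac12\log(-r_j)$ is defined. Expanding $\Phi_\alpha$ gives
\[
\tfrac12\log\bigl(-\Phi_\alpha(w)\bigr)=\frac v\alpha+\frac{v^2}{\alpha^2}\,\frac{1-w}{1+w}+O(v^3),
\]
where every coefficient is a polynomial in $(1+w)^{-1}$. Substituting $w=-z^{d_j}\exp(2\ell_{j+1})$ has two consequences. First,
\begin{equation}\label{eq:ell}
\ell_j=\frac v{\alpha_j}+\frac{C(d_j)}{\alpha_j^2}v^2+O(v^3)\qquad(j<N).
\end{equation}
Second, changing $\ell_{j+1}$ by $\Delta=O(v)$ changes $\ell_j$ by
\begin{equation}\label{eq:prop}
v^2\alpha_j^{-2}D(d_j)\,\Delta\,(1+O(v)).
\end{equation}
Also $\frac12\log(-\rho(s))=v/s+v^2/s^2+O(v^3)$ and $\frac12\log\mu(s)=-2v/s+O(v^3)$.

\medskip\noindent
\textbf{The ends.} The coefficient of $v^2$ in the logarithm of \eqref{eq:rr} shows that
\begin{equation}\label{eq:endgaps}
\frac{C(d_1)-1}{\alpha_1^2}+\frac{C(d_{N-1})-1}{\alpha_N^2}
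\end{equation}
is the same for $V$ and $V'$. The series $C(h)-1$, $h>0$, have different lowest exponents and are therefore linearly independent. If $d_1\ne d_{N-1}$, we can thus reflect $V'$ so that the gap and the modulus of the strength agree at each end. For $N=2$ this is possible by Theorem~\ref{thm:inv}. By \eqref{eq:ends},
\[
(\alpha_1',\alpha_N')=\varepsilon(\alpha_1,\alpha_N),\qquad\varepsilon=\pm1 .
\]
Put $\nu=(1-\varepsilon)/2$. Then \eqref{eq:rr} reads
\begin{equation}\label{eq:twisted}
r_L'r_R'=\mu(\alpha_1)^\nu r_L\cdot\mu(\alpha_N)^\nu r_R .
\end{equation}
If $\varepsilon=-1$, both alternatives of Theorem~\ref{thm:inv} imply that $|\alpha_1|=|\alpha_N|$ and that $-\alpha_1$ is a strength of $V$. So $\varepsilon=1$ in case (b). Reflecting both arrays if needed, we assume that $d_1$ is simple.

\medskip\noindent
\textbf{Induction.} Let $(\mathrm H_j)$ be the following statement. Counted from either end, the first $j-1$ gaps agree, the first $j-1$ strengths satisfy $\alpha_i'=\varepsilon\alpha_i$, and these strengths alternate if $\varepsilon=-1$. We have shown $(\mathrm H_2)$.

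Assume $(\mathrm H_j)$ with $2j-1\le N$. Let $p,p'$ and $d,d'$ be the $j$th strengths and gaps from the left, and $q,q'$ and $f,f'$ those from the right. Put
\begin{gather*}
s_L=-\alpha_{j-1},\qquad s_R=-\alpha_{N-j+2},\qquad G=\{d_i\}_{i<j},\qquad H=\{d_{N-i}\}_{i<j},\\
K_L=\prod_{i<j}\frac{D(d_i)}{\alpha_i^2},\qquad K_R=\prod_{i<j}\frac{D(d_{N-i})}{\alpha_{N+1-i}^2},\\
F_L=\frac{C(d')}{p'^2}-\frac{C(d)}{p^2},\qquad F_R=\frac{C(f')}{q'^2}-\frac{C(f)}{q^2}.
\end{gather*}
By \eqref{eq:darboux}, $\mu(\alpha_1)^\nu r_L$ is obtained by running the recursion \eqref{eq:rec} of $V'$ with $\mu(s_L)^\nu r_j$ in place of $r_j'$. Hence \eqref{eq:ell} and \eqref{eq:prop} give
\[
\frac12\log\frac{r_L'}{\mu(\alpha_1)^\nu r_L}
=v^{2j-2}K_L\,(1+O(v))\Bigl[\Bigl(\frac1{p'}-\frac1p+\frac{2\nu}{s_L}\Bigr)v+F_Lv^2+O(v^3)\Bigr].
\]
The analogous formula holds on the right, and the two expressions sum to zero by \eqref{eq:twisted}. Since $d_1\in G$ and $d_1\notin H$, (F2) shows that $K_L/K_R$ is not constant. Order $v^{2j-1}$ therefore yields
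\begin{equation}\label{eq:odd}
\frac1{p'}=\frac1p-\frac{2\nu}{s_L},\qquad \frac1{q'}=\frac1q-\frac{2\nu}{s_R}.
\end{equation}

Suppose now that $2j\le N$. Order $v^{2j}$ yields $K_LF_L+K_RF_R=0$. We claim that $F_L=F_R=0$. If not, both are nonzero. Write $\langle F\rangle$ for $F$ divided by its lowest term in $z$. Then
\begin{equation}\label{eq:norm}
\langle F_L\rangle\prod_{h\in H}(1-z^h)^2=\langle F_R\rangle\prod_{g\in G}(1-z^g)^2 .
\end{equation}
If $p'^2=p^2$, then $d\ne d'$ and
\begin{equation}\label{eq:bal}
\langle F_L\rangle=\frac{1-z^{|d-d'|}}{(1-z^d)(1-z^{d'})}.
\end{equation}

\emph{Case 1: $p'^2=p^2$ and $q'^2=q^2$.} By (F2),
\[
\{|d-d'|,f,f'\}+2H=\{|f-f'|,d,d'\}+2G .
\]
The gap $d_1$ is simple in both arrays. It occurs at least twice on the right and at most once on the left, a contradiction. By \eqref{eq:odd}, this is the only case when $\varepsilon=1$. In the remaining cases, therefore, $\varepsilon=-1$ and all gaps are simple.

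\emph{Case 2: $p'^2\ne p^2$ and $q'^2\ne q^2$.} Here $\langle F_L\rangle-\langle F_R\rangle$ is a linear combination of the series $C(h)-1$ with $h\in\{d,d',f,f'\}$. It is either zero or has its lowest exponent in this set. By \eqref{eq:norm}, however, its lowest term is $\pm2z^g$ with $g=\min(G+H)$. So $g$ is a repeated gap, a contradiction.

\emph{Case 3: exactly one equality holds.} By symmetry take $p'^2=p^2$, and put $c=|\alpha_1|=|\alpha_N|$. By \eqref{eq:odd}, $p=s_L$, so the lowest coefficient of $F_L$ is $\pm2/c^2$. The series $K_L$ and $K_R$ have the same lowest coefficient, so $q'^{-2}-q^{-2}=\pm2/c^2$. Together with $1/q'-1/q=\pm2/c$, this gives $\{c^2/q^2,c^2/q'^2\}=\{9/4,1/4\}$. Thus
\[
\langle F_R\rangle=\tfrac98C(f_1)-\tfrac18C(f_2),\qquad\{f_1,f_2\}=\{f,f'\}.
\]
By \eqref{eq:norm} and \eqref{eq:bal} this series has integer coefficients. If $f\ne f'$, its first nonconstant coefficient would be $9/4$ or $-1/4$. So $f=f'$ and $\langle F_R\rangle=(1-z^{2f})/(1-z^f)^2$. Now (F2) gives $\{|d-d'|,f,f\}+2H=\{2f,d,d'\}+2G$, which is impossible as in Case 1.

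The claim follows. It gives $p'^2=p^2$ and $d'=d$. By \eqref{eq:odd}, $p'=\varepsilon p$, and $p=s_L$ if $\varepsilon=-1$. The same holds on the right, which proves $(\mathrm H_{j+1})$.

\medskip\noindent
\textbf{The middle.} If $N=2j-1$, we have $(\mathrm H_j)$ and \eqref{eq:odd}, where $p=q$ is the middle strength. The lists of moduli agree, so $|p'|=|p|$. Hence $V'=\varepsilon V$. If $\varepsilon=-1$, then $p=s_L=s_R$ and $V$ is alternating.

If $N=2j$, then $(\mathrm H_{j+1})$ gives $V'=\varepsilon V$. If $\varepsilon=-1$, each half of $V$ alternates. An even number of terms $\pm\alpha_1$ cannot sum to $\alpha_1$, so the pair is regular. Hence $\alpha_N=-\alpha_1$ and $V$ is alternating. \qed

\subsection{Proof of Theorem~\ref{thm:five}}\label{app:five}

Section~3 proves sufficiency. Theorem~\ref{thm:inv} settles $N=1$, so let $2\le N\le5$.

\medskip\noindent
\textbf{Regular pairs.} Suppose $V'\notin\{V,V^R\}$. Orient $V'$ so that the end strengths agree. If both orientations qualify, choose one that maximizes $y$. We use the notation of Lemma~\ref{lem:branch}. The coefficient of $u^2$ in $a$ is $\sum_{i<j}\alpha_i\alpha_j(1-z^{x_j-x_i})$, so
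\[
\Gamma(V)=\sum_{i<j}\alpha_i\alpha_jz^{x_j-x_i}
\]
is the same for both arrays. Note also that the symmetric difference of the two-element sets $\{p,p'\}$ and $\{q,q'\}$ has even size.

\emph{Case 1: $\alpha=\beta$.} Counting multiplicities modulo $2$ in \eqref{eq:list} gives $\{p,p'\}=\{q,q'\}$, and then $\mathcal P=\mathcal Q$. By \eqref{eq:lin}, $q=p'$ and $q'=p$. If $V$ were mirror symmetric at distances less than $y$ from its ends, then $(V')^R$ would agree with $V$ at distance $y$ as well, contrary to our choice. So $|\mathcal P|\ge2$. As $\mathcal M$ is nonempty, this forces $N=5$, $|\mathcal P|=2$ and $d_1\ne d_4$.

The arrays now differ only in the position of the middle scatterer, and $\{x_3,x_3'\}=\{y,L-y\}$. Their lists of gaps agree, so the two inner gaps are exchanged. Hence $L=x_3+x_3'=x_2+x_4=d_1+L-d_4$, a contradiction.

\emph{Case 2: $\alpha\ne\beta$.} By \eqref{eq:list} modulo $2$, the symmetric difference is $\{\alpha,\beta\}$. So the two sets share one element $\gamma\notin\{\alpha,\beta\}$, possibly zero, and $\mathcal M$ contains $\alpha$ and $\beta$.

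If $\{p,p'\}=\{\alpha,\gamma\}$, then \eqref{eq:list} gives $\mathcal P=\mathcal Q$. This list contains $\alpha$ and $\beta$, so $N\ge6$. Therefore $\{p,p'\}=\{\beta,\gamma\}$ and $\{q,q'\}=\{\alpha,\gamma\}$. Now \eqref{eq:list} gives $|\mathcal P|=|\mathcal Q|$, so both equal $1$ and $|\mathcal M|\le3$.

Exchange $V$ and $V'$ if needed so that $p=\gamma$ and $p'=\beta$. We cannot have $q=\gamma$. For $\gamma\ne0$ this would give $|\mathcal M|\ge4$, and for $\gamma=0$ equation \eqref{eq:lin} would read $-\beta^2=\alpha^2$. Thus $q=\alpha$ and $q'=\gamma$, and \eqref{eq:lin} gives $\gamma=\alpha+\beta$.

\emph{Case 2a: $\gamma\ne0$.} Then $\mathcal M=\{\alpha,\beta,\gamma\}$ and the strengths are those of \eqref{eq:five}. The gaps of $V$ are $(y,f,h,y)$ for some $f,h$, and those of $V'$ are $(y,f,h,y)$ or $(y,h,f,y)$. In the first case
\[
\Gamma(V)-\Gamma(V')=(\alpha^2-\beta^2)z^y+\beta^2z^f-\alpha^2z^h+\cdots,
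\]
where the omitted exponents exceed $\min(y,f,h)$. The lowest term cancels only if $y=f=h$. In the second case
\[
\Gamma(V)-\Gamma(V')=(\alpha^2-\beta^2)(z^y-z^f)(1-z^h),
\]
so $f=y$. Either way we obtain \eqref{eq:five}.

\emph{Case 2b: $\gamma=0$.} Then $\beta=-\alpha$. The first and last gaps of $V$ are $g$ and $y$ for some $g>y$. By \eqref{eq:endgaps}, those of $V'$ are $y$ and $g$. If $N=4$, both arrays alternate and $V'=-V^R$.

If $N=5$, write $\mathcal M=\{\alpha,-\alpha,w\}$, so that $\alpha_2\in\{-\alpha,w\}$ and $\alpha_4'\in\{\alpha,w\}$. The derivation of \eqref{eq:odd} for $j=2$ used only $d_1\ne d_{N-1}$. Applied to $V$ and $(V')^R$, with $\varepsilon=-1$, it gives $1/\alpha_4'=1/\alpha_2+2/\alpha$. So $\alpha_2$ and $\alpha_4'$ are not both $w$, and it follows that $\alpha_2=-\alpha$ and $\alpha_4'=\alpha$. Both arrays thus have strengths $(\alpha,-\alpha,w,\alpha,-\alpha)$. Write their gaps as $(g,f,h,y)$ and $(y,f',h',g)$, where $f+h=f'+h'$. Then $\Gamma(V)=\Gamma(V')$ reduces to
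\[
(z^h+z^{f'})(1-z^y)=(z^f+z^{h'})(1-z^g).
\]
Differentiating at $z=1$ gives $y=g$, a contradiction.

\medskip\noindent
\textbf{Exceptional pairs.} The strengths of $V$ include $c,c,-c$ and sum to $c$. So $N\in\{3,5\}$, and $V$ alternates if $N=3$.

For $N=5$, set $u=1/c$. The first row of $U(1)$ is $(0,-1)$ and its first column is $(0,1)^T$. Hence the vanishing of $a$ means that the entry $M_{22}$ of the three inner scatterers vanishes. By \eqref{eq:product}, their entry $M_{11}$ vanishes at $u=-1/c$. With $t_j=-\alpha_j/c$, this says
\[
(1-t_2)(1-t_3)(1-t_4)-t_2t_3(1-t_4)z^{d_2}-(1-t_2)t_3t_4z^{d_3}-t_2(1+t_3)t_4z^{d_2+d_3}=0 .
\]
The last term gives $t_3=-1$. The first gives $t_2=1$ or $t_4=1$, and the remaining term then gives both. So $V$ alternates.

In either case $-V$ and $V'$ form a regular pair with all four end strengths equal. Case 1 gives $V'\in\{-V,-V^R\}$. \qed

\subsection{Proofs of Theorem~\ref{thm:approx} and Proposition~\ref{prop:tail}}\label{app:approx}

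In this subsection primes denote derivatives. For an integrable potential or an array $V$, the vector $Y=(k^{1/2}\psi,k^{-1/2}\psi')^T$ satisfies
\[
Y'=kJY+k^{-1}VEY,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Put $n(\theta)=e^{-\theta J}Ee^{\theta J}$, so that $\|n\|=1$ and $\|n'\|\le2$. Let $S_V(k)$ be the ordered exponential of $k^{-1}V(x)n(kx)$ over the line. A scatterer contributes the factor $I+k^{-1}\alpha_jn(kx_j)$. Then
\begin{equation}\label{eq:S}
T_V=\frac4{2+\operatorname{tr}(S_V^TS_V)},\qquad \|S_V(k)\|\le e^{\|V\|_1/k},
\end{equation}
where $\|V\|_1$ is the total mass of $|V|$. Thus $T_V$ is a Lipschitz function of $S_V$, and it is unchanged if $S_V$ is multiplied by rotations on either side.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $B=k_0^2/2$ and $\kappa=\sqrt{k^2-B}$, so that $\kappa\ge\sqrt B$ for $k\ge k_0$. We realize the target in the variable $\kappa$ by a potential of height at most $B$, raise that potential by $B$, and discretize.

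\medskip\noindent
\textbf{Step 1: a shallow potential.} We use two published results on the Zakharov--Shabat system
\[
\Psi'=\begin{pmatrix}-i\kappa&iw\\-iw&i\kappa\end{pmatrix}\Psi .
\]
\begin{enumerate}[label=(\roman*)]
\item Every Schwartz function $\varrho$ with $\varrho(\kappa)=-\overline{\varrho(-\kappa)}$ and $\sup|\varrho|<1$ is the reflection coefficient of a real Schwartz function $w$ \cite{BC,Zhou}.
\item The flow $w_t-6w^2w_x+w_{xxx}=0$ preserves the real Schwartz class and $|\varrho|$. Moreover $\|w(\cdot,t)\|_\infty\to0$ as $t\to\infty$, by the asymptotics of Deift and Zhou \cite{DZ}, which are uniform in $x$.
\end{enumerate}
Choose a real odd $\varrho\in C_c^\infty(\mathbb R)$ with $|\varrho|<1$ and $|1-\varrho(\kappa)^2-\tau(k)|<\eta/5$ for all $k\ge k_0$. Let $w(x,t)$ be the corresponding solution. Differentiating twice shows that $\psi=\Psi_1+i\Psi_2$ solves $-\psi''+q\psi=\kappa^2\psi$, where $q=w_x+w^2$ is Miura's transform \cite{Miura}. Hence $T_q(\kappa)=1-\varrho(\kappa)^2$ for every $t$.

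The flow conserves $\int(w_{xx}^2+10w^2w_x^2+2w^6)\,dx$, which is the Korteweg--de Vries energy $\int(q_x^2+2q^3)\,dx$. So $\|w_{xx}\|_2$ stays bounded. For every $h>0$,
\[
\|w_x\|_\infty\le 2h^{-1}\|w\|_\infty+h^{1/2}\|w_{xx}\|_2 ,
\]
and therefore $\|q\|_\infty\to0$ as $t\to\infty$. Fix $t$ with $|q|\le B$. Multiply $q$ by a continuous cutoff with values in $[0,1]$, equal to $1$ on a long interval. The change in $q$ is small in $L^1$, so by Gronwall's inequality the change in $S_q(\kappa)$ is uniformly small for $\kappa\ge\sqrt B$. We obtain a continuous $q$, supported in some $[-R,R]$, with
\[
|q|\le B,\qquad |T_q(\kappa)-\tau(k)|<2\eta/5\quad(k\ge k_0).
\]

\medskip\noindent
\textbf{Step 2: a nonnegative potential.} Let $b$ equal $B$ on $[-R,R]$, fall linearly to zero over a length $\Lambda$ on each side, and vanish beyond. Then $W=q+b\ge0$. Put $p=\sqrt{k^2-b}\ge\sqrt B$ and $Y=(p^{1/2}\psi,p^{-1/2}\psi')^T$. The equation for $W$ becomes
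\[
Y'=\Bigl(pJ+\frac{p'}{2p}\sigma_3+\frac qpE\Bigr)Y .
\]
On $[-R,R]$ this is the equation for $q$ at wave number $\kappa$.

On each ramp $q=0$, and we substitute $Y=(I+\xi\sigma_1)\widetilde Y$ with $\xi=-p'/(4p^2)$. Since $[J,\sigma_1]=2\sigma_3$,
\[
\widetilde Y'=pJ\widetilde Y+(I+\xi\sigma_1)^{-1}\Bigl(\frac{p'\xi}{2p}\sigma_3\sigma_1-\xi'\sigma_1\Bigr)\widetilde Y .
\]
Uniformly for $k\ge k_0$, we have $\xi,\,p'/p=O(\Lambda^{-1})$ and $\xi'=O(\Lambda^{-2})$. The second term is thus $O(\Lambda^{-2})$ on an interval of length $\Lambda$, so the propagator of $Y$ across a ramp is a rotation plus $O(\Lambda^{-1})$. By \eqref{eq:S}, $T_W(k)=T_q(\kappa)+O(\Lambda^{-1})$ uniformly for $k\ge k_0$. Fix $\Lambda$ so that this error is below $\eta/5$.

\medskip\noindent
\textbf{Step 3: identical barriers.} Let $m=\int W>0$. Split $[-R-\Lambda,R+\Lambda]$ into consecutive intervals $I_1,\dots,I_N$ with $\int_{I_j}W=m/N$. Place a barrier of strength $m/N$ at the midpoint $x_j$ of each, and call the array $V$. The ordered exponentials of $W$ and $V$ over $I_j$ differ in norm by at most
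\[
\frac1k\int_{I_j}\|n(kx)-n(kx_j)\|\,W(x)\,dx+O(N^{-2})\le\frac{2m|I_j|}N+O(N^{-2}),
\]
uniformly for $k\ge k_0$. All partial products have norm at most $e^{m/k_0}$. Telescoping gives $\sup_{k\ge k_0}\|S_V-S_W\|=O(N^{-1})$. For large $N$ the resulting error in $T$ is below $\eta/5$, and the total error is at most $4\eta/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $V$ have strengths $\beta_j>0$ with sum $m$. Since $1-T=|r_L|^2$, expanding \eqref{eq:M} to first order in $u$ gives
\[
4k^2\,(T_V-T_{V_0})=4\alpha^2\sin^2kd-\Bigl|\sum\beta_je^{2ikx_j}\Bigr|^2+O(k^{-1}).
\]
Where $\sin^2kd=1$, the right side is at least $4\alpha^2-m^2+O(k^{-1})$. By Dirichlet's simultaneous approximation theorem, there is also a sequence $k\to\infty$ along which $e^{2ikd}$ and all $e^{2ikx_j}$ tend to $1$. Along it the right side tends to $-m^2$. The bound follows from $\max(m^2,4\alpha^2-m^2)\ge2\alpha^2$. For one barrier with $m^2=2\alpha^2$, the right side is $-2\alpha^2\cos2kd+O(k^{-1})$, so equality holds.
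\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Aktosun and P. E. Sacks, Inverse problem on the line without phase information, \emph{Inverse Problems} 14 (1998), 211--224.

\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, \emph{Comm. Pure Appl. Math.} 37 (1984), 39--90.

\bibitem{BM} D. Bessis and G. A. Mezincescu, Design of semiconductor heterostructures with preset electron reflectance by inverse scattering techniques, arXiv:cond-mat/9903445.

\bibitem{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

\bibitem{CKS} F. Cooper, A. Khare and U. Sukhatme, Supersymmetry and quantum mechanics, \emph{Phys. Rep.} 251 (1995), 267--385.

\bibitem{CCG} G. Cordourier-Maruri, R. de Coss and V. Gupta, Transmission properties of the one-dimensional array of delta potentials, arXiv:1008.5181.

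\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368. The main theorem is also stated in arXiv:math/9201261.

\bibitem{GLR} J. Goldstein, C. Lebiedzik and R. W. Robinett, Supersymmetric quantum mechanics: examples with Dirac $\delta$ functions, \emph{Amer. J. Phys.} 62 (1994), 612--618.

\bibitem{Horowitz} R. D. Horowitz, Characters of free groups represented in the two-dimensional special linear group, \emph{Comm. Pure Appl. Math.} 25 (1972), 635--649.

\bibitem{Korotyaev} E. Korotyaev, Inverse resonance scattering on the real line, \emph{Inverse Problems} 21 (2005), 325--341.

\bibitem{MMM} J. Mateos Guilarte, J. M. Mu\~noz Casta\~neda and A. Moreno Mosquera, On supersymmetric Dirac delta interactions, arXiv:1403.1055.

\bibitem{Miura} R. M. Miura, Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation, \emph{J. Math. Phys.} 9 (1968), 1202--1204.

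\bibitem{Mostafazadeh} A. Mostafazadeh, Transfer matrix in scattering theory: a survey of basic properties and recent developments, arXiv:2009.10507.

\bibitem{Sai} Naw Sai, Resonance matching of 2-$\delta$ and 3-$\delta$ potentials in 1D quantum scattering, arXiv:2512.22332.

\bibitem{RS} J. Rosenblatt and P. D. Seymour, The structure of homometric sets, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 343--350.

\bibitem{SSL} S. S. Skiena, W. D. Smith and P. Lemke, Reconstructing sets from interpoint distances, \emph{Proc. 6th ACM Symposium on Computational Geometry} (1990), 332--339.

\bibitem{XX} Y. Xia and Z. Xu, Fourier phase retrieval for finite unions of intervals, arXiv:2606.19855.

\bibitem{Zhou} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, \emph{Comm. Pure Appl. Math.} 51 (1998), 697--731.

\bibitem{Zworski} M. Zworski, A remark on isopolar potentials, \emph{SIAM J. Math. Anal.} 32 (2001), 1324--1326.

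\end{thebibliography}

\end{document}
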